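# Nonlinear Quotients of Spaces Which Are Not Super-reflexive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bates, Johnson, Lindenstrauss, Preiss and Schechtman showed that a uniform quotient of a super-reflexive space is locally a linear quotient. A converse is proved here: if $X$ is not super-reflexive, then every finite dimensional normed space is a uniform quotient of $X$, with constants for large distances which are universal. This characterizes super-reflexivity in terms of nonlinear quotients. It follows, in particular, that $(\sum\ell_1^n)_2$ is a uniform quotient of $(\sum \ell_\infty^n)_2$, and also of a reflexive space of type 2.

## 1. Introduction

A basic question about a nonlinear map between Banach spaces is how much linear structure it must preserve. For quotient maps this question was taken up in [BJLPS]. A uniformly continuous map $f$ from $X$ onto $Y$ is a *uniform quotient mapping* if for every $\epsilon>0$ there is $\delta>0$ with $fB_\epsilon(x)\supset B_\delta(fx)$ for all $x$. It is a *Lipschitz quotient mapping* if, moreover, it is Lipschitz and $\delta$ can be taken proportional to $\epsilon$. By [BJLPS, Remark 3.3], a suitable multiple of a uniform quotient mapping satisfies, for some $D$,
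$$B_r(fx)\subset fB_r(x)\subset B_{Dr}(fx)\qquad(x\in X,\ r\ge1).\tag{1.1}$$
We then call $Y$ a *$D$-uniform quotient* of $X$.

The linearization theorem [BJLPS, Theorem 3.5] states that if $X$ is super-reflexive and $Y$ is a uniform quotient of $X$, then $Y^*$ is crudely finitely representable in $X^*$. Its proof keeps the constant: a finite dimensional $D$-uniform quotient of $X$ is, for every $D'>D$, $D'$-isomorphic to a linear quotient of $X$. Zhang [Zha] extended the theorem to coarse quotients.

The hypothesis cannot simply be omitted. By [JLPS2], a separable space containing $\ell_1$ has every separable Banach space as a Lipschitz quotient, and this applies to $C[0,1]$. On the other hand, some rigidity survives under weaker hypotheses. For Lipschitz quotients, asymptotic uniform smoothness can replace super-reflexivity [JLPS1]. For uniform quotients, Rolewicz's property $(\beta)$ yields strong restrictions ([LR], [DKLR], [DKR]). This leaves the question of the exact range of the linearization theorem.

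Our main result, Theorem 3.2, shows that the finite dimensional rigidity disappears completely as soon as super-reflexivity fails. *There is a universal constant $D$ such that every finite dimensional normed space is a $D$-uniform quotient of every Banach space which is not super-reflexive.* Thus the least constant in (1.1) is determined, up to a universal factor, for every Banach space $X$ and every finite dimensional $Y$. It is the linear constant if $X$ is super-reflexive, and it is bounded otherwise.

Theorem 3.4 turns this into a characterization: $X$ fails to be super-reflexive if and only if $(\sum\ell_1^n)_2$ is a uniform quotient of $\ell_2(X)$. For spaces isomorphic to an infinite unconditional sum of copies of themselves, the conclusion of the linearization theorem holds only when the space is super-reflexive or the conclusion is vacuous (Corollary 3.5). For a general $X$ we obtain a sequence of finite dimensional quotients with a common constant, but we do not know how to combine them into one infinite dimensional quotient. Section 4 shows that the linearization theorem fails even for spaces which have property $(\beta)$ and type 2.

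The work is in section 2. As in [JLPS2], we reach the target through a tree. Bourgain's embedding of trees [Bou] provides a map with the desired lifting property on a *subset* of $X$, and the difficulty is to obtain that property at *every* point. We do so by adding thin tubes, on smaller and smaller scales, to the regions where the map is constant. Merely nesting such tubes would lose a constant factor at each scale. To prevent this, each tube is led back to an earlier one and merged with it.

Three further ingredients have earlier sources. The vectors $v_u$ below are Bourgain's. The averages over nested intervals descend from the proof of [BJLPS, Proposition 2.4]. The gluing along annuli in section 3 is in the spirit of [Rib] and [Bau].

All spaces are real, and $B_r(x)$ is the open ball.

## 2. Mapping a Banach space into a tree

We first isolate what is used about the space.

**Definition 2.1.** A *block* of length $l$ is $\mathbb R^l$ with a norm for which the coordinate functionals have norm at most $16$ and the indicator of each interval of coordinates has norm at most $1$. A *block space* is a finite direct sum of blocks, normed so that the projection onto any set of consecutive blocks has norm one.

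**Lemma 2.2.** *Suppose that $V$ is not super-reflexive and that $l_1,\dots,l_k$ are given. Then there are a finite dimensional subspace $F$ of $V$ and a norm on $F^*$, between the dual norm and four times it, in which $F^*$ is a block space with blocks of these lengths.*

*Proof.* By James' theorem [Jam1], for every $l$ there are $a_1,\dots,a_l$ and $a_1^*,\dots,a_l^*$ in the closed unit balls of $V$ and $V^*$ such that $a_j^*(a_i)$ is $1/2$ for $i\le j$ and $0$ for $i>j$. Identify a functional $z$ on the span of the $a_i$ with $(16z(a_i))_i$. Then indicators of intervals have norm at most $1/4$.

The same holds in every finite codimensional subspace of $V$. So we can choose such spans $F_1,\dots,F_k$, of the given dimensions, with each $F_1+\dots+F_i$ being $2$-normed by finitely many functionals which vanish on the later spans. In $F=\bigoplus F_i$, the projections $P$ onto consecutive summands have norm at most $4$. Give $F^*$ the norm $\max_P\|P^*z\|$. ∎

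Let $T$ be the tree of sequences of length at most $H\ge2$ with entries in $\{1,\dots,k\}$, $k\ge2$, ordered by extension. Its root is $o$. A vertex $u$ has length $|u|$ and parent $u^-$, and $T_u=\{u':u'\ge u\}$. Intervals such as $(b,t]$ refer to the tree order. The letter $t'$ always denotes a child of $t$. Put
$$K=192,\qquad M=1000K^3,\qquad \delta=1/(KM).$$

**Definition 2.3.** A *nest* in a normed space $Z$ is a family $(A_u)_{u\in T}$ of open sets with $A_o=Z$ such that
$$A_u\cap A_{u'}=\emptyset\ \text{ for incomparable }u,u',\qquad A_u+B_\delta(0)\subset A_{u^-}.\tag{2.1}$$
The sets $P_t=A_t\setminus\bigcup_{t'}A_{t'}$ partition $Z$. The *depth* of $x\in P_t$ is its distance from $Z\setminus P_t$.

**Proposition 2.4.** *There is a universal constant $C$ with the following property. Given $T$ and $R\ge1$, there is a list of lengths such that every block space with these lengths contains a nest and a point $x_0\in P_{u_0}$, $|u_0|=1$, for which*
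$$\operatorname{dist}(x,A_{t'})\le C\qquad\text{whenever } x\in P_t\cap B_R(x_0)\text{ and $t'$ is a child of }t.$$

The proof takes the rest of this section. The space will be
$$Z=Z_{-1}\oplus Z_0\oplus\dots\oplus Z_n,\qquad Z_m=J_m\oplus\mathbb Re_\kappa\oplus\mathbb Re_\sigma\oplus W_m\quad(m\ge0).$$
The number $n$ and the lengths of the blocks $W_m$ are specified later. We call $Z_m$ the $m$th *level*, and write $\|x\|_m$ for the norm of the projection of $x$ onto the levels up to $m$. The unit vectors $e_\kappa,e_\sigma$ have coordinate functionals $\kappa,\sigma$ of norm one. Their dependence on $m$ is suppressed.

The block $Z_{-1}$ has length $\#T+1$. List $T$ lexicographically, so that each $T_u$ occupies an interval $[i,j]$ beginning with $u$. Let $v_u$ be the indicator of $[1,i]$, and let $v_u^*(z)=z_i-z_{j+1}$. For $\nu:T\to[0,\infty)$ put $v(\nu)=\sum_u\nu(u)v_u$. Regarding $\nu$ as a measure, we have
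$$\|v(\nu)\|\le\nu(T),\qquad v_u^*(v(\nu))=\nu(T_u).$$

Each block $J_m$ has length $M^H$. An interval *of order $j$* is a member of the partition of its coordinates into $M^j$ equal intervals. For such an interval $I$, let $\varphi_I$ be the average of the coordinates in $I$ minus the average of all coordinates of $J_m$. Let $\Phi_j$ be the maximum of the $\varphi_I$ of order $j$. The indicator $e_I$ of an interval of order $j\ge1$ is called a *pin* of order $j$. We have
$$0\le\Phi_{j-1}\le\Phi_j,\quad \varphi_I(e_I)\ge\tfrac12,\quad \Phi_{j-1}(e_I)\le \tfrac1M,\quad \varphi_{I'}(e_I)\ge-\tfrac1M\ \text{ for all } I'.\tag{2.2}$$
All the functionals $v_u^*$ and $\varphi_I$ have norm at most $K/6$.

Let $0<\theta\le1/(24K)$ be a universal constant, to be fixed below. A *tube* $\tau$ of level $m$ consists of a *base* $b\in T$ and a curve
$$p(\mu)=\gamma(\mu)+\mu e_\kappa,\qquad 0\le\mu\le L\le\infty,$$
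where $\gamma$ is $1$-Lipschitz and has constant components in the levels $m,m+1,\dots$.

For $u>b$, a *$u$-anchor* is a pair $(\mu,\nu)$ such that $\nu\ge1$ on $(b,u)$, $\nu$ vanishes off $(b,u)\cup T_u$, and $\nu(T)\le\theta\mu$. The $u$-anchors form a convex set. Define
$$\begin{aligned}
S_u(x)&=\sup\{\nu(T_u)-K\|x-p(\mu)-v(\nu)\|_m:(\mu,\nu)\text{ is a $u$-anchor}\},\\
\Gamma_u(x)&=M\big(\Phi_{|u|}(x-p(0))+|\sigma(x-p(0))|\big),
\end{aligned}$$
and put
$$G_u=S_u-\Gamma_u,\qquad A_u^\tau=\{G_u>0\}.$$
If there is no $u$-anchor, then $A^\tau_u$ is empty and the statements about it are trivial. An anchor which shows that $G_u(x)>0$ is a *witness* for $x$. A pin $e_I$ of level $m$ and order $j$ is *active* at $x$ if $\varphi_I(x-p(0))=\Phi_j(x-p(0))$.

**Lemma 2.5.** *Let $\tau$ be a tube of level $m$, and let $u>b$.*

*(a) $G_u$ is $\delta^{-1}$-Lipschitz for $\|\cdot\|_m$, and $G_{u^-}\ge G_u+1$ if $u^->b$. If $x\in A_u^\tau$ has witness $(\mu,\nu)$, then $\|x-p(\mu)\|_m<2\theta L$ and $|\sigma(x-p(0))|<\theta L/M$.*

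*(b) If $\kappa(g)=v_u^*(g)=0$, then $S_u(p(\mu)+g)\le0$. Moreover, $K\|x-p(\mu)-g\|_m\ge v_{u'}^*(g)$ whenever $x\in A^\tau_u$ and $u'$ is incomparable with $u$.*

*(c) Suppose that $t\ge b$, $G_{t'}(x)\le0$, and $e_I$ is an active pin at $x$ of order $|t|+1$. Then $G_{t'}(x+se_I)\le-Ms/4$ for $s\ge0$. If $x_1=p(\mu)+g$ with $\kappa(g)=\sigma(g)=v_{t'}^*(g)=0$, then*
$$G_{t'}(x+\lambda(x_1-x))\le\lambda\big(2K\|x_1-x\|-M\varphi_I(g)\big)\qquad(0\le\lambda\le1).$$

*Proof.* Part (a) follows from the definitions, since a $u$-anchor is a $u^-$-anchor with $\nu(T_{u^-})\ge\nu(T_u)+1$.

Let $q=p(\mu)+g$ and $q'=p(\mu')+g'$, where $\kappa(g)=\kappa(g')=0$. Then $|\mu-\mu'|\le\|q-q'\|_m$. Since $p$ is $2$-Lipschitz, $\|g-g'\|_m\le3\|q-q'\|_m$. Hence
$$K\|q-q'\|_m\ge2|v_t^*(g-g')|\qquad(t\in T).\tag{2.3}$$
Take $g$ as in (b), and $g'=v(\nu)$ for a $u$-anchor $(\mu',\nu)$. Applying (2.3) with $t=u$ and with $t=u'$ gives
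$$K\|q-q'\|_m\ge2\max\{\nu(T_u),v^*_{u'}(g)\}.$$
The first of these bounds gives $S_u(q)\le0$. If $(\mu',\nu)$ is a witness for $x$, then $K\|x-q'\|_m<\nu(T_u)$, and the second assertion of (b) follows.

For (c), adding $se_I$ raises $S_{t'}$ by at most $Ks$ and $\Gamma_{t'}$ by at least $Ms/2$. This proves the first assertion. For the second, (b) gives $S_{t'}(x)\le K\|x_1-x\|$. So at $x+\lambda(x_1-x)$ we have
$$S_{t'}\le(1-\lambda)S_{t'}(x)+2\lambda K\|x_1-x\|,\qquad \Gamma_{t'}\ge(1-\lambda)\Gamma_{t'}(x)+\lambda M\varphi_I(g).$$
Subtracting completes the proof. ∎

By (a) and (b), the sets $A^\tau_u$ form a nest if we supplement them by $Z$ for $u\le b$ and by $\emptyset$ for $u$ incomparable with $b$. We call it the *nest of $\tau$ alone*. Our final nest will be generated by a family of tubes, in the sense that $A_u$, $u\ne o$, is the union of the $A_u^\tau$ over the tubes with base below $u$.

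We next describe the places where a new tube can be attached to an old one. For $t\ge b$, a *stem to $t$* is a function $\nu$ which is at least $1$ on $(b,t]$ and zero elsewhere. Let $t$ be nonterminal. A *dock at $t$ of size $r$* is a triple $(\tau,a,e)$ with the following properties:

- $\tau$ is a tube of the family, of level $m$, with base $b\le t$, and $e$ is a pin of level $m$ and order $|t|+1$.
- Up to level $m$, the point $a$ agrees with $p(\mu)+v(\nu)$, where $\nu$ is a stem to $t$ and $\nu(T)+r\le\theta\mu$.
- $B_r(a)\subset A_t$, and within $B_r(a)$ the sets $A_u$ and $A^\tau_u$ coincide for all $u>t$.

The *entrance* of the dock is $a+re/2$. Lemma 2.5(b) and (2.2) give $G_{t'}(a+se)\le-Ms/2$. Also $a+sv_{t'}\in A_{t'}$ for $0<s\le r$. Thus
$$B_{s/2K}(a+se)\subset P_t\quad(0<s\le r/2),\qquad a\in\overline{A_{t'}}\ \text{ for every child }t'.\tag{2.4}$$

A *$C$-path of length $l$* from $x\in P_t$ is a $1$-Lipschitz map $\xi:[0,l]\to Z$ with $\xi(0)=x$ and $B_{s/C}(\xi(s))\subset P_t$ for all $s$. It *docks* if it ends at the entrance of a dock at $t$ whose size is between $l/C$ and $l$. We shall use the following observation:

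(2.5) *If $x$ has depth at least $d$, then all points of a $C$-path from $x$ have depth at least $d/2C$. If the path docks, the dock has size at least $d/2C$.*

Indeed, the depth of $\xi(s)$ is at least $\max\{d-s,s/C\}$, and (2.4) gives $d\le\|x-a\|\le2l$.

The next lemma leads every point of a tube, apart from those with small witnesses, to a dock. The freedom in $\mu'$ and $e'$ will be needed where two tubes merge.

**Lemma 2.6.** *Let $\tau$ be a tube of level $m$, and let $t>b$ be nonterminal. Suppose that $x\in A_t^\tau$ lies in no $A^\tau_{t'}$ and has a witness $(\mu,\nu)$ with $\rho=\nu(T_t)>2$. Make the following choices:*

- *$\mu'\in[\mu-6K\rho,\mu]$ is such that $p$ is defined and affine on $[\mu',\mu]$;*
- *$e$ is an active pin at $x$ of order $|t|+1$, and $e'$ is zero or a pin of a lower level;*
- *$\nu'$ is the stem to $t$ which agrees with $\nu$ on $(b,t)$ and has $\nu'(t)=\rho/2$.*

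*Let $a$ agree with $p(\mu')+v(\nu')$ up to level $m$ and with $x$ beyond it, and put*
$$x_1=a+\frac{\rho}{16K}(e+e'),\qquad r=\frac{\delta\rho}4,\qquad C'=\frac{416K^2}{\delta}.$$
*Then, in the nest of $\tau$ alone, $(\tau,a,e)$ is a dock of size $r$. The polygon with vertices $x$, $x_1$, $a+re/2$, with each side parametrized over an interval of length $13K\rho$, is a docking $C'$-path.*

*Proof.* We have $\nu'(T)\le\theta\mu-\rho/2\le\theta\mu'-\rho/4$. Also
$$\|x-a\|\le2\rho+2(\mu-\mu'),\qquad \|x_1-x\|\le13K\rho.\tag{2.6}$$
Consider $y=a+se+s'e'$ with $0\le s,s'\le\rho/16K$. The anchor $(\mu',\nu')$, (2.2) and Lemma 2.5(b) give
$$G_t(y)\ge\frac\rho2-\frac\rho8-\frac{\rho}{16K}\ge\frac\rho4,\qquad G_{t'}(y)\le-\frac{Ms}2.$$
Hence $(\tau,a,e)$ is a dock of size $r$, and the second side has depth at least $r/4K$.

For the first side, take convex combinations of the anchors $(\mu,\nu)$ and $(\mu',\nu')$. Since $p$ is affine between them and $\Gamma_t$ is convex, $G_t\ge\lambda\rho/4$ at $x+\lambda(x_1-x)$. At the same point, Lemma 2.5(c) gives
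$$G_{t'}\le\lambda\rho\,(26K^2-M/32K)\le-\lambda\rho.$$
So this point has depth at least $\lambda r$. The lemma follows. ∎

We now fix the remaining constants, in this order:
$$C_0=(1+6K)C',\quad C_1=32KC_0^2,\quad \epsilon=\frac1{32KC_1},\quad C_2=\frac{2C_1}{\epsilon},\quad\theta=\frac1{3C_0C_2},\quad C_*=5+\frac4\theta.$$
Put $w_m=5C_0C_*\epsilon^{m-n}$, with $n$ so large that $w_0\ge R$. Call $x\in P_t$ *served* if $\operatorname{dist}(x,A_{t'})\le C_*$ for every child $t'$.

The first tube has level $0$, base $o$, and curve $p(\mu)=\mu e_\kappa$, $0\le\mu<\infty$. Fix a child $u_0$ of $o$, and put
$$\rho_0=4w_0/\delta,\qquad x_0=p\big((\rho_0+1)/\theta\big)+\rho_0v_{u_0}.$$

**Lemma 2.7.** *For $m=0,\dots,n$ there is a family of tubes of levels at most $m$, increasing with $m$ and containing the first tube, which generates a nest with the following properties. Here $w=w_m$.*

*(S) If $x\in A_t^\tau$ has a witness with $\nu(T_t)\le2$, then $\operatorname{dist}(x,A_{t'})\le C_*$ for every child $t'$.*

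*(P) From every point which is not served there is a $C_0$-path which either has length $w$, or is shorter and docks.*

*(Q) Suppose that $t$ is nonterminal, $x\in P_t$ has depth at least $w/C_0$, and $\|x-x_0\|\le R+2w$. Then a curve in $P_t$, of length at most $C_1w$ and depth at least $w/C_1$, joins $x$ to the entrance of a dock at $t$ whose size is between $w/C_1$ and $C_1w$.*

*Proof.* For $m=0$ we use the first tube alone. To prove (S), let $\nu''$ be the stem to $t'$ which agrees with $\nu$ on $(b,t)$ and equals $1$ at $t$ and $t'$. Then
$$p(\mu+2/\theta)+v(\nu'')\in A^\tau_{t'},\tag{2.7}$$
and this point is within $C_*$ of $x$ in the seminorm of the tube. This suffices, because the sets of a tube are invariant under translations in the higher levels.

Property (P) follows from the first assertion of Lemma 2.5(c) if $t=o$. If $t>o$, it follows from (S) and Lemma 2.6 with $\mu'=\mu$, $e'=0$. Here and below, paths longer than $w$ are truncated.

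For (Q), note that $B_{4w_0}(x_0)\subset A_{u_0}$, so that $t\ge u_0$. If $(\mu,\nu)$ is a witness for $x$ and $\rho=\nu(T_t)$, then (2.3) gives $2(\rho-\rho_0)\le\rho+3Kw_0$. Since $x$ is too deep to be served, $\rho>2$. The path of Lemma 2.6 therefore docks and has length $26K\rho\le C_0w_0$. Now apply (2.5).

Suppose that stage $m-1$ is complete. Call its objects *old*, denote its sets by $A_u$ and $P_t$, and put $w=w_m$, $w'=w_{m-1}=w/\epsilon$. The old sets are invariant under translations in the levels $m,m+1,\dots$. So old paths and docks may be given any constant components there.

**The new tubes.** Let $Y=Z_{-1}\oplus\dots\oplus Z_{m-1}\oplus J_m\oplus\mathbb Re_\kappa$. Call $z\in Y$ *admissible* if $\|z-x_0\|\le R+2w'$ and $z$ is joined to the entrance of an old dock by a curve of length at most $C_2w$ and old depth at least $32Kw$, the dock having size between $32Kw$ and $C_2w$.

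Let $z_1,\dots,z_N$ be a maximal $w$-separated set of admissible points. Then $N\le(1+2R+4w_0)^{\dim Y}$. We prescribe the length of $W_m$ to be at least this bound, which does not depend on the norm.

By Riesz's lemma, $W_m$ contains vectors $\omega_1,\dots,\omega_N$ of norm $10w$ at mutual distances at least $10w$. Let $\Omega$ be a maximal $30w$-separated subset of $W_m$. Each set $\omega_i+\Omega$ is $30w$-dense in $W_m$, and all the points of these sets are $10w$-separated.

For $z_i\in P_b$, fix a curve and an old dock $(\tau^*,a^*,e^*)$ at $b$, of size $r^*$, as in the definition of admissibility. Continue the curve along the segment from the entrance to $a^*$. With $L=3C_2w$, parametrize the result as a $1$-Lipschitz curve $\gamma_i$ on $[0,L]$ such that
$$\gamma_i=z_i\ \text{ on }[0,L/2],\qquad\gamma_i(L-s)=a^*+se^*\quad(0\le s\le r^*/2).$$
For every $j\in\mathbb Z$ and $\omega\in\omega_i+\Omega$, add the tube of level $m$ with base $b$ and curve
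$$p(\mu)=\gamma_i(\mu)+(\mu-L/2)e_\kappa+10wj\,e_\sigma+\omega.$$
Put $h=\theta L=w/C_0$ and $d=h/4$. Objects belonging to $\tau^*$ will carry a star; in particular $a^*$ agrees with $p^*(\mu^*)+v(\nu^*)$ up to the level of $\tau^*$.

For a new tube $\tau$, let $U=\{x:\|x-a^*\|_{m-1}<r^*\}$. The construction, (2.4) and Lemma 2.5(a) give three facts.

(i) $U\subset A_b$, and within $U$ the sets $A_u$ and $A_u^{\tau^*}$ coincide for $u>b$.

(ii) If $\mu\le L-16Kw$, then $\{x:\|x-p(\mu)\|_{m-1}<8w\}\subset P_b$. Otherwise this set lies in $U$, and $p(\mu)$ agrees with $a^*+(L-\mu)e^*$ up to level $m-1$.

(iii) The sets $A_u^\tau$ lie within $\|\cdot\|_m$-distance $2w$ of the curve $p$, and in the slab $|\sigma-10wj|<d$. The sets of distinct new tubes are at least $6w$ apart.

**The enlarged family generates a nest.** By (i)–(iii), the $6w$-neighborhood of $A_u^\tau$ lies in $A_b$. Together with Lemma 2.5(a), this gives the inclusions in (2.1).

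For disjointness it remains to exclude a point $x\in A^\tau_u\cap A_{u'}$, with $\tau$ new and $u'$ incomparable with $u$. Since $x\in A_b$, we would have $u'>b$. Let $(\mu,\nu)$ be a witness for $x\in A_u^\tau$. By (i) and (ii), $x\in A_{u'}^{\tau^*}$, and $p(\mu)+v(\nu)$ agrees up to the level of $\tau^*$ with $p^*(\mu^*)+g$, where
$$g=v(\nu^*+\nu)+(L-\mu)e^*.$$
Here $v_{u'}^*(g)=0$ and $v_u^*(g)=\nu(T_u)$. Lemma 2.5(b), applied to $\tau^*$, gives $K\|x-p(\mu)-v(\nu)\|_m\ge\nu(T_u)$. This contradicts the choice of the witness.

**Proof of (S).** Only the new tubes need attention. If $\mu+2/\theta\le L$, use (2.7). Otherwise use the point $a^*+v(\nu'')$. It belongs to $A_{t'}^{\tau^*}$ because $\nu''(T)\le h+2\le r^*$, and it is within $C_*$ of $x$ in $\|\cdot\|_{m-1}$.

**Proof of (Q).** Let $x$ have depth at least $4d$ in the new nest. First move it by $2d$ along $e_\sigma$, so that its $\sigma$-coordinate is at distance at least $2d$ from $10w\mathbb Z$. By (iii), a ball of radius $d$ about any point with this $\sigma$-coordinate misses all new tubes.

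The point reached has old depth at least $d>C_*$, so it is not served in the old nest. Follow the old path $\xi$ supplied by (P), of length $l\le w'$, keeping the components of level at least $m$ fixed. By (2.5), its depth is at least $d/2C_0$ in both nests. Put $\Lambda=32KC_0$, so that $\Lambda w<w'$.

Suppose first that $l\le\Lambda w$. Then $\xi$ docks, and the size of the dock is at least $d/2C_0$. Move along the segment in (2.4) until the size has been reduced to $d/2C_0$. This smaller dock is also a dock of the new nest. The whole curve has length at most $2\Lambda w$ and depth at least $d/8KC_0=w/C_1$, as required.

Suppose next that $l>\Lambda w$. The part of $\xi$ beyond $\Lambda w$ has old depth at least $32Kw$. Either it ends at a dock of size between $32Kw$ and $w'$, or $l=w'$ and the old property (Q) applies to its endpoint. Since $w'/C_1=32Kw$, in both cases the projection of $\xi(\Lambda w)$ onto $Y$ is admissible.

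Stop at $\xi(\Lambda w)$ and make four moves:

1. Move by at most $w$ in $Y$ to some $z_i$. Its old vertex is again $t$.
2. Move by at most $30w$ in $W_m$ to some $\omega\in\omega_i+\Omega$.
3. Add $he/4$, where $e$ is any pin of level $m$ and order $|t|+1$.
4. Move the $\sigma$-coordinate to a nearest point $10wj$ of $10w\mathbb Z$.

The old depth exceeds $8w$ throughout, and during the first three moves the new depth is at least $d$. Let $\tau$ be the new tube with data $i,j,\omega$. During the last move its functions satisfy $G_{t'}\le-Mh/8$ by Lemma 2.5(b), and the other new tubes are more than $4w$ away. So the depth is at least $h/8K$.

We end at the entrance of a dock of $\tau$ of size $h/2$, with $\mu=L/2$ and zero stem. The total length is at most $(\Lambda+38)w\le C_1w$. This proves (Q).

**Proof of (P).** Let $x$ be a point which is not served in the new nest, and let $t$ be its vertex.

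*Case 1: $x\in A_t^\tau$ for a new tube $\tau$.* Take a witness $(\mu,\nu)$. By (S), $2<\rho=\nu(T_t)\le h$. Apply Lemma 2.6 with
$$\mu'=\min\{\mu,L-6K\rho\}.$$
If $\mu'=\mu$, take $e'=0$. Otherwise $p$ is affine on $[\mu',\mu]$, and we take for $e'$ a pin of order $|t|+1$ which is active at $x$ for $\tau^*$.

The $\sigma$- and $W_m$-components of the resulting path stay within $w$ of those of $\tau$. So the path, its balls and its dock avoid the other new tubes. It remains to show that they avoid the old sets $A_{t'}$.

We claim that $B_{3\rho}(a)$ misses $A_{t'}$. If $\mu'\le L-16Kw$, this follows from (ii). Otherwise the ball lies in $U$, and Lemma 2.5(b) and (2.2) give
$$G_{t'}^*(a)\le-M(L-\mu')/2\le-3\rho/\delta.$$
The claim follows from (i). It takes care of the dock and the second side. By (2.6), it also takes care of the first side when $\mu'=\mu$.

If $\mu'<\mu$, the first side and its balls lie in $U$, by (2.6). Up to the level of $\tau^*$ we have $x_1=p^*(\mu^*)+g$, where
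$$g=v(\nu^*+\nu')+6K\rho\,e^*+\frac{\rho}{16K}e'.$$
Since $G^*_{t'}(x)\le0$, Lemma 2.5(c) for $\tau^*$ and (2.2) yield
$$G^*_{t'}(x+\lambda(x_1-x))\le\lambda\rho\,(26K^2+6K-M/32K)\le-\lambda\rho.$$
So the ball of radius $\lambda\delta\rho$ about this point misses $A_{t'}$. Thus the path of Lemma 2.6 is a docking $C'$-path in the new nest.

*Case 2: $x$ belongs to the old $P_t$, and $B_{3w}(x)$ meets no new tube.* Use the old path from (P), truncated at $w$. Its balls, and its dock if it is shorter than $w$, lie in $B_{3w}(x)$. They are therefore unaffected.

*Case 3: $x$ belongs to the old $P_t$, and $B_{3w}(x)$ meets a new tube $\tau$.* Here we do not reuse the old path, since its constant would deteriorate. By (ii) and (iii), $B_{3w}(x)$ lies in $P_b$ or in $U$. Define a path $\xi$ as follows.

- If $B_{3w}(x)\subset P_b$, then $t=b$. Let $\xi$ be constant.
- Otherwise, if $t=b$, let $\xi$ be the ray of Lemma 2.5(c) for $\tau^*$.
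- If $t>b$, then $x\in A_t^{\tau^*}$ by (i). In view of (S), we can let $\xi$ be the path of Lemma 2.6 for $\tau^*$, with $\mu'=\mu$ and $e'=0$.

Truncate $\xi$ at $w/(1+6K)$ if it is longer. By (i), it is then a $C'$-path in the old nest, and it docks if it is shorter than $w/(1+6K)$. Put
$$\tilde\xi(s)=\xi(s)\pm6Ks\,e_\sigma,$$
with the sign chosen to move away from a point $10wj$ of $10w\mathbb Z$ nearest to $\sigma(x)$.

New tubes with a different value of $j$ miss $B_{3w}(x)$. So do those with base above $t$, because their $6w$-neighborhoods lie in an old set $A_{t'}$. Those with base incomparable with $t$ contribute nothing above $t$. For each remaining new tube, $G_{t'}(x)\le0$, and hence
$$G_{t'}(\tilde\xi(s))\le KMs+6K^2s-6KMs\le-2s/\delta.$$
Thus $B_{2s}(\tilde\xi(s))$ misses its sets above $t$. These balls contain the balls required of the path and, if $\xi$ docks, the ball of the translated dock. Slowed down by the factor $1+6K$, the curve $\tilde\xi$ is the required $C_0$-path. ∎

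*Proof of Proposition 2.4.* Take the nest of stage $n$. Its scale $w_n=5C_0C_*$ is universal. A point $x\in P_t\cap B_R(x_0)$ which is not served is joined to a dock by (P), followed if necessary by (Q). By (2.4), it is then within $(2+2C_1)w_n$ of every $A_{t'}$.

Finally, $x_0\in A_{u_0}$ lies in the closure of $A_u$ for every child $u$ of $u_0$. These sets are open and disjoint, and there are at least two of them. So $x_0\in P_{u_0}$. ∎

## 3. Uniform quotient mappings

We first pass from nests to mappings.

**Proposition 3.1.** *There is a universal constant $C\ge1$ with the following property. Suppose that $V$ is not super-reflexive, $E$ is finite dimensional, and $R\ge1$. Then there are a finite dimensional $F\subset V$ and a $C$-Lipschitz map $g:F^*\to E$, with $g(0)=0$, such that whenever $\|z\|\le R$ and $\|y\|\le1$, some $z'$ satisfies*
$$\|z'-z\|\le1,\qquad\|g(z')-g(z)-y\|\le\tfrac15.$$

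*Proof.* Let $y_1,\dots,y_k$, $k\ge2$, be a $\frac1{10}$-net in the closed unit ball of $E$. Label each vertex $u\ne o$ with $y_u=y_i$, where $i$ is the last entry of $u$.

Let $C_3$ be the constant of Proposition 2.4, and put $\alpha=20(C_3+1)$ and $R'=\alpha(4R+2)$. Choose $H>2+R'/\delta$. Lemma 2.2 and Proposition 2.4, with radius $R'$, give $F$ and a nest in $Z=F^*$. Define
$$\psi_u=\min\{1,\delta^{-1}\operatorname{dist}(\cdot,Z\setminus A_u)\},\qquad g_0=\sum_{u\ne o}\psi_uy_u.$$
On $P_t$ we have $\psi_u=1$ for $o<u<t$, and $\psi_u=0$ unless $u\le t$. Thus at each point at most one $\psi_u$ is strictly between $0$ and $1$. Differentiation along segments shows that $g_0$ and $\sum\psi_u$ are $\delta^{-1}$-Lipschitz. In particular, $B_{R'}(x_0)$ meets no $P_t$ with $t$ terminal.

Let $x\in P_t\cap B_{R'}(x_0)$. By (2.1), a point of $A_{t'}$ whose distance from $x$ is less than $\operatorname{dist}(x,A_{t'})+\delta$ belongs to $P_{t'}$. So we can pass to any $P_{t'}$ by a move of length at most $C_3+1$.

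On $P_t$, the map $g_0$ is within $1$ of $\sum_{o<u\le t}y_u$. Hence twenty moves with the label $y_i$ change $g_0$ by $20y_i$, with error at most $2$. The map
$$g(z)=\tfrac1{20}\big(g_0(x_0+\alpha z)-g_0(x_0)\big)$$
has the required properties. ∎

We can now prove the main result.

**Theorem 3.2.** *There is a universal constant $D$ such that, if $X$ is a Banach space which is not super-reflexive and $E$ is a finite dimensional normed space, then there is a Lipschitz quotient mapping $f:X\to E$ with*
$$\operatorname{Lip}(f)\le D,\qquad fB_r(x)\supset B_r(fx)\quad(x\in X,\ r\ge1).$$
*In particular, $E$ is a $D$-uniform quotient of $X$.*

*Proof.* Choose a subspace $X_0\subset X$ with $\dim X_0=\dim E$, and let $Q:X\to X_1=X/X_0$ be the quotient map. No finite codimensional subspace of $X_1^*$ is super-reflexive.

Let $C$ be the constant of Proposition 3.1, and put $\eta=1/(720C)$. The functions
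$$\phi_j(s)=\big(1-|\eta\log(1+s)-j|\big)^+,\qquad j=0,1,\dots,$$
form a partition of unity on $[0,\infty)$, and at most two consecutive ones are nonzero at any point. They satisfy
$$\sum_j|\phi_j(s)-\phi_j(s')|\le\frac{2\eta|s-s'|}{1+\min\{s,s'\}}.\tag{3.1}$$

Use Proposition 3.1, with $R=e^{(j+1)/\eta}$, to choose $F_j\subset X_1^*$ and $g_j:F_j^*\to E$. We take $F_{j+1}$ in the kernel of finitely many functionals which $2$-norm $F_j$. Then any two elements of the closed unit balls of $F_j^*$ and $F_{j+1}^*$ are the restrictions of one vector of $X_1$ of norm at most $6$. Define
$$f_1(x)=\sum_j\phi_j(\|x\|)\,g_j(x|_{F_j}),\qquad x\in X_1.$$
Since $\|g_j(x|_{F_j})\|\le C\|x\|$, (3.1) shows that $f_1$ is $2C$-Lipschitz.

Let $x\in X_1$ and $\|y\|\le1$. A move of length at most $6$ changes both relevant $g_j$ by $y$, with error at most $1/5$. By (3.1), the change in the coefficients contributes at most $72C\eta=1/10$. So this move changes $f_1$ by $y$, with error at most $3/10$.

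Choose a linear map $A:X\to E$, with $\|A\|\le1/70$, whose restriction to $X_0$ is invertible. Let $\beta=\|(A|_{X_0})^{-1}\|$ and $f_2=f_1Q+A$. Lifting the move above to $X$, we can change $f_2$ by any $y$ with $\|y\|\le1$, with error at most $1/2$, by a move of length at most $7$. A move along $X_0$ of length at most $\beta\|y\|$ changes $f_2$ by exactly $y$. In particular, $f_2$ is a Lipschitz quotient mapping.

For arbitrary $y$, at most $2\|y\|$ moves of the first kind reduce the error to at most $1$. One move of the second kind removes it. So $f_2(x')=f_2(x)+y$ has a solution with
$$\|x'-x\|\le14\|y\|+\beta.$$
The map $f(x)=\beta^{-1}f_2(15\beta x)$ satisfies the theorem with $D=15(2C+1)$. ∎

To obtain infinite dimensional quotients we take sums. Let $S$ be a Banach space with a normalized $1$-unconditional basis.

**Proposition 3.3.** *If $Y_n$ is a $D$-uniform quotient of $X_n$ for every $n$, then $(\sum Y_n)_S$ is a uniform quotient of $(\sum X_n)_S$. In particular, an $S$-sum of spaces none of which is super-reflexive has every $S$-sum of finite dimensional spaces as a uniform quotient.*

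*Proof.* By translating and rescaling, we obtain uniform quotient mappings $f_n$ with $f_n(0)=0$ which satisfy (1.1) for $r\ge2^{-n}$. Then
$$\|f_nx-f_nx'\|\le D(\|x-x'\|+2^{-n}),$$
and $f_nx'=f_nx+y$ has a solution with $\|x'-x\|\le\|y\|+2^{-n}$. So $f=(f_n)$ maps the first sum onto the second.

In both estimates, the additive errors of the coordinates beyond $N$ total at most a fixed multiple of $2^{-N}$. The first $N$ coordinates are handled by the moduli of $f_1,\dots,f_N$. Hence $f$ is a uniform quotient mapping. The last assertion follows from Theorem 3.2. ∎

**Theorem 3.4.** *The following are equivalent for a Banach space $X$.*

*(i) $X$ is not super-reflexive.*

*(ii) For some $D$, every finite dimensional normed space is a $D$-uniform quotient of $X$.*

*(iii) Every $\ell_2$-sum of finite dimensional spaces is a uniform quotient of $\ell_2(X)$.*

*(iv) $(\sum\ell_1^n)_2$ is a uniform quotient of $\ell_2(X)$.*

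*Proof.* Theorem 3.2 gives (i) ⇒ (ii), Proposition 3.3 gives (ii) ⇒ (iii), and (iii) ⇒ (iv) is clear. If $X$ is super-reflexive, then so are $\ell_2(X)$ and its dual. That dual cannot contain $\ell_\infty^n$ uniformly, so [BJLPS, Theorem 3.5] excludes (iv). ∎

**Corollary 3.5.** *Suppose that $X$ is isomorphic to $(\sum X)_S$, for example to $\ell_p(X)$. Then the dual of every uniform quotient of $X$ is crudely finitely representable in $X^*$ if and only if $X$ is super-reflexive or $X^*$ contains $\ell_\infty^n$ uniformly.*

*Proof.* The first alternative suffices by [BJLPS, Theorem 3.5]. The second suffices because every Banach space is then crudely finitely representable in $X^*$. If neither holds, $(\sum\ell_1^n)_S$ is a uniform quotient of $X$ by Proposition 3.3. Its dual contains every $\ell_\infty^n$, so it is not crudely finitely representable in $X^*$. ∎

## 4. Examples related to property $(\beta)$ and type

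An $\ell_2$-sum of finite dimensional spaces is reflexive and asymptotically uniformly smooth, and it has property $(\beta)$; see [JLPS1] and [DKLR]. These properties therefore do not suffice for the linearization of uniform quotients, as the following example shows.

**Proposition 4.1.** *The space $(\sum\ell_1^n)_2$ is a uniform quotient of $(\sum\ell_\infty^n)_2$, but not a Lipschitz quotient of it. Its dual is not crudely finitely representable in the dual of $(\sum\ell_\infty^n)_2$.*

*Proof.* Splitting the integers into infinitely many infinite sets writes $X=(\sum\ell_\infty^n)_2$ as an $\ell_2$-sum of spaces which are not super-reflexive. So Proposition 3.3 applies. Since $X^*$ has cotype 2, it does not contain $\ell_\infty^n$ uniformly. This proves the last assertion.

A Lipschitz quotient mapping onto $(\sum\ell_1^n)_2$ would give maps $f_n:X\to\ell_1^n$, with bounded Lipschitz constants, such that $f_nB_r(x)\supset B_r(f_nx)$ for all $r>0$. By [JLPS1], a Lipschitz map from a separable asymptotically uniformly smooth space into a finite dimensional space has points of $\epsilon$-Fréchet differentiability for every $\epsilon>0$.

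Let $T_n$ be a $\frac12$-derivative of $f_n$. The norms $\|T_n\|$ are bounded, and the proof of [BJLPS, Proposition 3.10] shows that $T_n$ maps the closed unit ball over $B_{1/2}(0)$. The adjoints would then embed $\ell_\infty^n$ uniformly into $X^*$, a contradiction. ∎

The same argument shows that $r\ge1$ cannot be replaced by $r>0$ in Theorem 3.2. Adding type 2 to the hypotheses does not restore linearization either.

**Proposition 4.2.** *There is a separable reflexive space of type 2, with property $(\beta)$, which has $(\sum\ell_1^n)_2$ as a uniform quotient.*

*Proof.* James [Jam2] constructed a separable nonreflexive space $G$ of type 2. Let $G_n$ be increasing finite dimensional subspaces of $G$ with dense union, and let $X=(\sum G_n)_2$. Then $X$ has type 2. The space $G$ is finitely representable in every infinite subsum of $X$, so no such subsum is super-reflexive. Split the integers as before and apply Proposition 3.3. ∎

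We do not know whether the assumption $X\approx(\sum X)_S$ can be removed from Corollary 3.5. Theorem 3.2 supplies the finite dimensional quotients for every $X$ which is not super-reflexive, but our way of combining them uses an unconditional decomposition. We also do not know whether the constant $D$ can be taken arbitrarily close to $1$.

## References

[Bau] F. Baudier, Metrical characterization of super-reflexivity and linear type of Banach spaces, *Arch. Math.* 89 (2007), 419–429.

[BJLPS] S. Bates, W. B. Johnson, J. Lindenstrauss, D. Preiss and G. Schechtman, Affine approximation of Lipschitz functions and nonlinear quotients, *Geom. Funct. Anal.* 9 (1999), 1092–1127. Numbering follows arXiv:math/9711206.

[Bou] J. Bourgain, The metrical interpretation of superreflexivity in Banach spaces, *Israel J. Math.* 56 (1986), 222–230.

[DKLR] S. J. Dilworth, D. Kutzarova, G. Lancien and N. L. Randrianarivony, Asymptotic geometry of Banach spaces and uniform quotient maps, arXiv:1209.0501.

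[DKR] S. J. Dilworth, D. Kutzarova and N. L. Randrianarivony, The transfer of property $(\beta)$ of Rolewicz by a uniform quotient map, arXiv:1408.6424.

[Jam1] R. C. James, Some self-dual properties of normed linear spaces, *Ann. of Math. Studies* 69 (1972), 159–175.

[Jam2] R. C. James, Nonreflexive spaces of type 2, *Israel J. Math.* 30 (1978), 1–13.

[JLPS1] W. B. Johnson, J. Lindenstrauss, D. Preiss and G. Schechtman, Almost Fréchet differentiability of Lipschitz mappings between infinite-dimensional Banach spaces, *Proc. London Math. Soc.* 84 (2002), 711–746.

[JLPS2] W. B. Johnson, J. Lindenstrauss, D. Preiss and G. Schechtman, Lipschitz quotients from metric trees and from Banach spaces containing $\ell_1$, *J. Funct. Anal.* 194 (2002), 332–346.

[LR] V. Lima and N. L. Randrianarivony, Property $(\beta)$ and uniform quotient maps, *Israel J. Math.* 192 (2012), 311–323.

[Rib] M. Ribe, Existence of separable uniformly homeomorphic nonisomorphic Banach spaces, *Israel J. Math.* 48 (1984), 139–147.

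[Zha] S. Zhang, Coarse quotient mappings between metric spaces, arXiv:1403.1934.
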